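\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{qtheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\ble}{\sqsubseteq}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Spread and density of compacta]{Uncountable spread can bound
the density of a compactum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Shapirovskii, $hd(X)\le s(X)^+$ for every compact
Hausdorff space $X$. Under MA$_{\omega_1}$ the successor can be
dropped when the spread is countable. We show that it can be dropped
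at an uncountable cardinal as well. Relative to a weakly compact
cardinal, CH is consistent with the statement that every compactum of
spread at most $\omega_1$ has caliber $\omega_2$ and hereditary
density at most $\omega_1$. There is a similar model for each
uncountable regular cardinal. This extends the Laver--Shelah theorem
on the $\aleph_2$-Suslin hypothesis from ordered compacta to all
compacta.
\end{abstract}

\maketitle

Shapirovskii proved that every compactum (compact Hausdorff space) $X$
has a $\pi$-base of order at most $t(X)$. In \cite{JS1} Juh\'asz and
Szentmikl\'ossy replaced tightness by projective $\pi$-character and
extended the theorem to Tychonov spaces. A principal use of such
$\pi$-bases is to estimate density. They yield Shapirovskii's
inequality $hd(X)\le s(X)^+$ between the hereditary density and the
spread of a compactum, and they show that a compactum with caliber
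$t(X)^+$ has density at most $t(X)$. We refer to \cite{J} for these
facts and for our notation.

To ask whether the successor in this inequality is needed is to ask
Suslin's problem for arbitrary compacta. For countable spread the
answer is classical. A Suslin line, or Kunen's compact L-space from CH
\cite{K}, shows that it may be needed. By results of Juh\'asz \cite{J0}
and Shapirovskii (see \cite{F}), it is not needed under
MA$_{\omega_1}$. No ZFC example is known at any cardinal: Juh\'asz and
Szentmikl\'ossy asked in \cite{JS2} for a ZFC compactum $X$ without a
discrete subspace of size $d(X)$, and the question is repeated in
\cite[Question 3.10]{DJ}. For spread $\omega_1$, Laver and Shelah
\cite{LS} obtained a model of CH with no $\omega_2$-Suslin tree, and
this takes care of the linearly ordered compacta. As far as we know, no
model has been found which takes care of all compacta of a given
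uncountable spread. The purpose of this paper is to construct one.

Neither of the known arguments does this by itself. The proof from
MA$_{\omega_1}$ rests on the fact that all ccc compacta then have
caliber $\omega_1$, and the analogue of that fact one cardinal higher
is false in ZFC. Indeed, Shelah \cite{S} constructed two compacta of
cellularity $\omega_1$ whose product has cellularity $\omega_2$, and
neither of them can have caliber $\omega_2$. It is not enough to
eliminate trees, either. The hypothesis of the following example holds
under PFA, and PFA implies that there are no $\omega_2$-Aronszajn trees
at all, see \cite{B}. The example is an adaptation of Kunen's
construction; compare also \cite[Section 3]{BP}.

\begin{example}\label{ex}
Assume MA and $\mathfrak c=\omega_2$. Then there is a compactum $X$
with $s(X)\le\omega_1<d(X)$.
\end{example}

\begin{proof}
Consider the usual measure on $2^\omega$. List the Borel sets as
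$\{E_\alpha:\alpha<\omega_2\}$ and the closed sets of positive measure
as $\{H_\alpha:\alpha<\omega_2\}$. Each $E_\beta$ has an increasing
sequence of closed sets, with measures tending to $1$, on which its
trace is clopen, and even empty if $E_\beta$ is null. Given fewer than
$\mathfrak c$ increasing sequences of closed sets with measures tending
to $1$, MA provides a closed set of measure arbitrarily close to $1$
which is included in a term of each of them, see \cite[33D]{F}. So
there are closed sets $F_\alpha\subset H_\alpha$ of positive measure
such that, for $\beta<\alpha$, the set $E_\beta\cap F_\alpha$ is clopen
in $F_\alpha$, and is empty if $E_\beta$ is null.

The clopen sets and the $F_\alpha$ generate a dense subalgebra of the
measure algebra. Let $X$ be its Stone space, and write $[B]$ for the
clopen set that corresponds to $B$. A point $x\in X$ determines a
member of $2^\omega$, which belongs to $F_\alpha$ whenever
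$x\in[F_\alpha]$. Singletons are null, so $x$ lies in at most
$\omega_1$ of the sets $[F_\alpha]$. Thus $d(X)>\omega_1$.

Let $Z$ be the closure of a discrete subset of $X$. It is nowhere dense
because $X$ has no isolated points. Take a maximal disjoint family
$\{[B_n]:n<\omega\}$ of clopen sets missing $Z$. Then $\bigcup_nB_n$
has full measure. Hence, for all large enough $\alpha$, the sets
$B_n\cap F_\alpha$ form an open cover of $F_\alpha$. There is a finite
subcover, so $[F_\alpha]\cap Z=\emptyset$. It follows that
$w(Z)\le\omega_1$, and therefore $s(X)\le\omega_1$.
\end{proof}

Our main result is the following. We call a forcing \emph{$\mu$-closed}
if its decreasing sequences of length less than $\mu$ have lower
bounds.

\begin{theorem}\label{main}
Let $\mu$ be an uncountable regular cardinal, and let $\kappa>\mu$ be
weakly compact with $2^\kappa=\kappa^+$. There is an extension by a
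$\mu$-closed, $\kappa$-cc forcing in which $\mu^{<\mu}=\mu$,
$\kappa=\mu^+$, and every compactum $X$ with $s(X)\le\mu$ has caliber
$\mu^+$ and satisfies $hd(X)\le\mu$.

In particular, if a weakly compact cardinal is consistent, then so is
CH together with the statement that $hd(X)=s(X)$ for every compactum
$X$ of spread $\omega_1$.
\end{theorem}

The forcing argument follows the plan of Laver and Shelah, for which
see also \cite{GH}. We owe to them the idea of proving the chain
condition by simultaneously extending two conditions that have the same
trace on a reflecting model. The role of Aronszajn trees will be
played by more general objects, in which a node may have many
predecessors on one level. Two things have to be added to their plan.
We must extract such an object from a compactum of small spread
(proposition \ref{top}). And instead of splitting two new branches of a
tree, we must separate a new point from a new closed set (proposition
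\ref{sep}).

\begin{definition}\label{sys}
A \emph{$\kappa$-system} consists of a Boolean algebra $A$ with
underlying set $\kappa$ and order $\ble$, and, for each $\xi<\kappa$,
of a bounded set $J_\xi\subset\kappa$, an element $u_\xi\in A$ and an
ultrafilter $x_\xi$ of $A$, such that
\begin{itemize}
\item[(A)] if $\xi<\eta<\kappa$ then $u_\eta\ble w$ for some
$w\in J_\xi$;
\smallskip
\item[(B)] no centered subset of $A$ meets every $J_\xi$.
\end{itemize}
A set $D\subset\kappa$ is \emph{free} for the system if
$u_\eta\notin x_\zeta$ whenever $\eta<\zeta$ are both in $D$.
\end{definition}

The next proposition is the topological part of the proof. Notice that
it uses spread, and not just cellularity.

\begin{proposition}\label{top}
Suppose that $\kappa=\mu^+$ and every $\kappa$-system has a free set of
size $\kappa$. Then $\kappa$ is a caliber of every compactum $X$ with
$s(X)\le\mu$.
\end{proposition}

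\begin{proof}
Assume that $\{B_\alpha:\alpha<\kappa\}$ are non-empty open sets and
each point belongs to $B_\alpha$ for at most $\mu$ indices $\alpha$.
Shrinking them to cozero sets, we may write
$B_\alpha=\bigcup_{n<\omega}K_{\alpha,n}$, where $K_{\alpha,n}$ is
compact, $K_{\alpha,n}\subset\Int K_{\alpha,n+1}$, and
$F_\alpha=K_{\alpha,0}$ has non-empty interior.

We claim that for each $\xi<\kappa$ there is $g(\xi)$ with
$\xi<g(\xi)<\kappa$ such that
$$F_\alpha\subset\bigcup\{B_\beta:\xi\le\beta<g(\xi)\}
\quad\text{ for all }\alpha\ge g(\xi).$$
If this fails for $\xi$, then by recursion on $i<\kappa$ we can choose
ordinals $\xi<\rho_i\le\alpha_i<\kappa$ and points
$$y_i\in F_{\alpha_i}\setminus\bigcup\{B_\beta:\xi\le\beta<\rho_i\}$$
so that $\rho_i$ exceeds every $\beta$ for which $B_\beta$ contains
some $y_k$ with $k<i$. In particular $\rho_i>\alpha_k$ for $k<i$. Then
$y_k\in B_{\alpha_i}$ iff $k=i$, contradicting $s(X)\le\mu$.

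Now choose, by recursion on $\eta<\kappa$, an ordinal
$\sigma_\eta<\kappa$ and a point $z_\eta\in\Int F_{\sigma_\eta}$ such
that
$$\sigma_\eta\ge g(\xi)\ \text{ and }\ z_\xi\notin B_{\sigma_\eta}
\quad\text{ for all }\xi<\eta.$$
Let $A$ be the algebra of subsets of $X$ generated by all the
$K_{\alpha,n}$. It has size $\kappa$, as the sets $F_{\sigma_\eta}$ are
distinct, so we may identify it with an algebra on $\kappa$. Put
$u_\eta=F_{\sigma_\eta}$ and $x_\eta=\{a\in A:z_\eta\in a\}$. Let
$J_\xi$ consist of the finite unions of sets $K_{\beta,n}$ with
$\xi\le\beta<g(\xi)$ and $n<\omega$. Then $|J_\xi|\le\mu$.

Condition (A) follows from the claim and the compactness of
$F_{\sigma_\eta}$. If (B) failed, we could pick compact sets
$w_\xi\in J_\xi$ with the finite intersection property. A point common
to all of them would belong to $B_\beta$ for unboundedly many
$\beta<\kappa$, which is impossible. So we have a $\kappa$-system.

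Let $D$ be a free set of size $\kappa$. If $\eta<\zeta$ are in $D$,
then $z_\zeta\notin F_{\sigma_\eta}$ by freeness, and
$z_\eta\notin F_{\sigma_\zeta}$ by construction. Thus
$\{z_\eta:\eta\in D\}$ is a discrete subspace of size $\kappa$, a
contradiction.
\end{proof}

The set-theoretic part of the proof is the following result.

\begin{theorem}\label{force}
Let $\mu$ and $\kappa$ be as in theorem \ref{main}. There is a
$\mu$-closed, $\kappa$-cc forcing which forces that $\kappa=\mu^+$ and
that, for every $\kappa$-system, $\kappa$ is the union of $\mu$ free
sets.
\end{theorem}

We first describe the forcing. Its conditions will be partial functions
from $\kappa^+\times\kappa$ to $\kappa$ of size less than $\mu$, and
$p\le q$ will mean $p\supset q$. We write $p\res\beta$ for the
restriction of $p$ to $\beta\times\kappa$. By recursion we define
$P_\alpha$ for $\alpha\le\kappa^+$, and for $0<\beta<\kappa^+$ a
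$P_\beta$-name $\dot S_\beta$ for a $\kappa$-system, whose components
are denoted by $\dot J^\beta_\xi$, $\dot u^\beta_\xi$ and
$\dot x^\beta_\xi$. A function $p$ as above belongs to $P_\alpha$ iff
$\dom p\subset\alpha\times\kappa$ and
\begin{itemize}
\item[(P1)] $p(0,\eta)<\eta$ whenever $(0,\eta)\in\dom p$;
\smallskip
\item[(P2)] for each $0<\beta<\alpha$ we have $p\res\beta\in P_\beta$,
the values $p(\beta,\eta)$ are less than $\mu$, and
$$p\res\beta\Vdash_{P_\beta}\dot u^\beta_\eta\notin\dot x^\beta_\zeta
\quad\text{ whenever $\eta<\zeta$ and $p(\beta,\eta)=p(\beta,\zeta)$.}$$
\end{itemize}

Straightforward inductions on the coordinates give two facts. First,
the union of a decreasing sequence of fewer than $\mu$ conditions is a
condition. Second, if $\beta<\alpha$ then $P_\beta\subset P_\alpha$,
and
\begin{equation}\label{glue}
p\in P_\alpha,\ \ q\in P_\beta,\ \ q\le p\res\beta
\quad\text{ imply }\quad q\cup p\in P_\alpha.
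\end{equation}
Hence $P_\beta$ is a complete subforcing of $P_\alpha$. Also,
$P=P_{\kappa^+}$ is the union of the $P_\alpha$ with $\alpha<\kappa^+$,
and each of these has size at most $\kappa$.

It remains to choose the names. Fix a way of coding $\kappa$-systems by
subsets of $\kappa$. Since $2^\kappa=\kappa^+$, the usual bookkeeping
gives $P_\beta$-names $\tau_\beta$ such that every nice $P_\alpha$-name
for a subset of $\kappa$, with $\alpha<\kappa^+$, occurs as
$\tau_\beta$ for some $\beta>\alpha$. Let $\dot S_\beta$ name the
$\kappa$-system coded by $\tau_\beta$, if $\tau_\beta$ codes one.
Otherwise let it name a trivial system, in which every $u_\xi$ is the
zero of the algebra and $J_\xi=\{u_\xi\}$.

The main task is to prove that $P$ is $\kappa$-cc. Weak compactness
enters only through the following standard reflection principle.

\begin{proposition}\label{refl}
Let $\chi$ be a large regular cardinal and $a\in H(\chi)$. There are
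$N\prec M\prec H(\chi)$ with $a,\kappa\in N$ and $\kappa\subset M$ such
that $\delta=N\cap\kappa$ is an inaccessible cardinal between $\mu$ and
$\kappa$, $|N|=\delta$, $N$ is closed under sequences of length less
than $\delta$, and
\begin{itemize}
\item[$(*)$] if $\Phi\subset N$ and a first order sentence with
parameters in $N$ holds in $\langle N,\in,\Phi\rangle$, then it holds
in $\langle M,\in,\Phi'\rangle$ for some $\Phi'\subset M$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $M\prec H(\chi)$ of size $\kappa$ that includes
$\kappa\cup\{a,\kappa\}$ and is closed under sequences of length less
than $\kappa$. Fix a bijection $e:\kappa\to M$. As $\kappa$ is
inaccessible, there is a club $C\subset\kappa$ such that $N=e[\delta]$
has all the required properties, except perhaps $(*)$, for every
inaccessible $\delta\in C$.

Let $E$ be the pull-back of $\in$ by $e$. Let $T$ be the set of those
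sentences, with parameters in $\kappa$, that hold in
$\langle\kappa,E,\Psi\rangle$ for every $\Psi\subset\kappa$. The
assertion that all members of $T$ hold in all these structures is
$\Pi^1_1$ over $\langle V_\kappa,\in,E,T\rangle$. By
$\Pi^1_1$-indescribability (see \cite{Ka}) it reflects to an
inaccessible $\delta\in C$. Put $N=e[\delta]$. If a sentence holds in
some $\langle N,\in,\Phi\rangle$, then the negation of its pull-back is
not in $T$, and this is $(*)$.
\end{proof}

We shall prove by induction on $\alpha<\kappa^+$ that $P_\alpha$ is
$\kappa$-cc. Until the end of proposition \ref{good} we therefore fix
$\alpha<\kappa^+$ and \emph{assume that $P_\beta$ is $\kappa$-cc for
all $\beta<\alpha$}. We also fix $N$, $M$ and $\delta$ as in
proposition \ref{refl}, where $N$ contains $\mu$, $\alpha$,
$\langle P_\beta:\beta\le\alpha\rangle$ and
$\langle\dot S_\beta:0<\beta<\alpha\rangle$. Then $P_\alpha\subset M$.

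Every condition that belongs to $N$ is a subset of $N$. For arbitrary
$p\in P_\alpha$, the set $p\cap N$ is the restriction of $p$ to
$(N\cap\alpha)\times\delta$, because of the bounds on values in (P1)
and (P2). This set belongs to $N$, but it need not be a condition.

\begin{definition}
Let $\beta\in N$ and $\beta\le\alpha$. A pair $(p,q)$ of members of
$P_\beta$ is \emph{matched} if $p\cap N=q\cap N$. A \emph{task} of the
pair is a triple $(\gamma,\zeta,\eta)$ such that $0<\gamma\in N$,
$(\gamma,\zeta)\in\dom p$, $(\gamma,\eta)\in\dom q$ and
$\zeta,\eta\ge\delta$. The pair \emph{solves} this task if there is
$w<\delta$ with
$$p\res\gamma\Vdash w\notin\dot x^\gamma_\zeta
\quad\text{ and }\quad
q\res\gamma\Vdash\dot u^\gamma_\eta\ble w.$$
We say that $\beta$ is \emph{good} if every matched pair in $P_\beta$
can be extended, in both coordinates, to a matched pair that solves all
of its own tasks.
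\end{definition}

Goodness is what allows us to amalgamate conditions.

\begin{proposition}\label{amal}
Let $\beta$ be good, let $(p,q)$ be a matched pair in $P_\beta$, and
suppose that $q\in D\subset P_\beta$ where $D\in N$. Then $p$ is
compatible with a member of $D\cap N$.
\end{proposition}

\begin{proof}
Extend $(p,q)$ to a matched pair $(p',q')$ that solves all its tasks,
and put $r=p'\cap N=q'\cap N$. For each $(\gamma,\zeta)\in\dom p'$ with
$0<\gamma\in N$ and $\zeta\ge\delta$, choose a witness $w$ for every
task of the form $(\gamma,\zeta,\eta)$, and let
$W(\gamma,\zeta)\subset\delta$ be the set of the chosen witnesses. By
the closure of $N$, the set $\mathcal W$ of all the pairs
$(\gamma,W(\gamma,\zeta))$ belongs to $N$.

The following statement about $\bar q$ has its parameters in $N$ and is
true of $\bar q=q'$:
\begin{quote}
$\bar q\in P_\beta$ includes $r$ and extends a member of $D$; and if
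$(\gamma,W)\in\mathcal W$ and
$(\gamma,\eta)\in\dom\bar q\setminus\dom r$, then
$\bar q\res\gamma\Vdash\dot u^\gamma_\eta\ble w$ for some $w\in W$.
\end{quote}
By elementarity it is true of some $\bar q\in N$, and this $\bar q$
extends a member of $D\cap N$. It suffices to show that
$t=p'\cup\bar q$ is a condition.

The domain of $\bar q$ is included in $(N\cap\beta)\times\delta$, and
the restriction of $p'$ to this set is $r\subset\bar q$. So $t$ is a
function, and it satisfies (P1). We check (P2) by induction on the
coordinate $\gamma$. Suppose that $0<\gamma<\beta$ and
$t\res\gamma\in P_\gamma$, and let $\eta<\zeta$ satisfy
$t(\gamma,\eta)=t(\gamma,\zeta)$. If both arguments are in $\dom p'$,
or both are in $\dom\bar q$, there is nothing to prove. Otherwise one
of them is in $\dom\bar q\setminus\dom r$ and the other is in
$\dom p'\setminus\dom r$. Then $\gamma\in N$, the former is
$(\gamma,\eta)$, the latter is $(\gamma,\zeta)$, and
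$\eta<\delta\le\zeta$. So for some $w\in W(\gamma,\zeta)$ the condition
$t\res\gamma$ forces both $\dot u^\gamma_\eta\ble w$ and
$w\notin\dot x^\gamma_\zeta$. Hence it forces
$\dot u^\gamma_\eta\notin\dot x^\gamma_\zeta$.
\end{proof}

For $\beta\in N$ and $p\in P_\beta$, call $s\in P_\beta\cap N$ a
\emph{reduction} of $p$ if every extension of $s$ in $P_\beta\cap N$ is
compatible with $p$. Such extensions are then reductions of $p$ as
well. By elementarity, two compatible members of $P_\beta\cap N$ have a
common extension in $P_\beta\cap N$.

\begin{proposition}\label{red}
If $\beta<\alpha$ is good then the following hold in $P_\beta$.
\begin{enumerate}
\item The members of any matched pair have a common reduction.
\smallskip
\item If $p\le s$ and $s\in N$, then $p$ has a reduction that extends
$s$.
\smallskip
\item Any two conditions with a common reduction can be extended to a
matched pair.
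\end{enumerate}
\end{proposition}

\begin{proof}
(1) Observe first that every antichain $W\subset P_\beta\cap N$ is an
element of $N$. Otherwise $|W|=\delta$, and there is a bijection
$f:\delta\to W$. Then $f\subset N$, and $\langle N,\in,f\rangle$
satisfies that $f$ maps $\kappa$ to pairwise incompatible members of
$P_\beta$. By $(*)$, this contradicts that $P_\beta$ is $\kappa$-cc.

Suppose that $(p,q)$ is matched and has no common reduction. Then the
conditions incompatible with $p$ or with $q$ are dense in
$P_\beta\cap N$. So $P_\beta\cap N$ has a maximal antichain
$W_0\cup W_1$ such that the members of $W_0$ are incompatible with $p$
and those of $W_1$ with $q$. Both $W_0$ and $W_1$ belong to $N$, hence
$W_0\cup W_1$ is a maximal antichain of $P_\beta$. The set $D$ of
conditions incompatible with all members of $W_1$ belongs to $N$ and
contains $q$. By proposition \ref{amal}, $p$ has a common extension
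with a member of $D$. This extension is incompatible with every member
of $W_0\cup W_1$, a contradiction.

(2) Apply (1) to $(p,p)$ to get a reduction of $p$. It is compatible
with $p$, hence with $s$. Take a common extension of it and $s$ in $N$.

(3) Starting with the given conditions $p_0$ and $q_0$, we define
decreasing sequences such that $p_n$ and $q_n$ have a common reduction
$s_n$. As $s_n$ is compatible with $p_n$, some condition includes
$s_n\cup(p_n\cap N)$, and by elementarity there is such a condition in
$N$. It is still a reduction of $q_n$. Repeating this step for $q_n$,
we obtain $s'\in P_\beta\cap N$ that includes
$s_n\cup(p_n\cap N)\cup(q_n\cap N)$.

Using (2), choose in turn a condition $p_{n+1}\le p_n,s'$, a reduction
$s''\le s'$ of $p_{n+1}$, a condition $q_{n+1}\le q_n,s''$, and a
reduction $s_{n+1}\le s''$ of $q_{n+1}$. Then $s_{n+1}$ is a common
reduction of $p_{n+1}$ and $q_{n+1}$, and
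$$(p_n\cap N)\cup(q_n\cap N)\subset s'\subset
p_{n+1}\cap q_{n+1}\cap N.$$
Since $\mu>\omega$, the unions $\bigcup_np_n$ and $\bigcup_nq_n$ are
conditions, and they form a matched pair.
\end{proof}

We come to the only step that uses (A) and (B). The idea is this. If a
new point could not be separated from $u_\eta$, it would have to lie in
every $w<\delta$ that can be forced to lie above $u_\eta$. These $w$
would then form a centered set that meets every $J_\xi$ with
$\xi<\delta$, and reflection forbids this.

\begin{proposition}\label{sep}
Let $0<\gamma<\alpha$ be good, let $p,q\in P_\gamma$ have a common
reduction, and let $\delta\le\zeta,\eta<\kappa$. Then there are
$p'\le p$ and $q'\le q$ in $P_\gamma$ with a common reduction, and
there is $w<\delta$, such that
$$p'\Vdash w\notin\dot x^\gamma_\zeta\quad\text{ and }\quad
q'\Vdash\dot u^\gamma_\eta\ble w.$$
\end{proposition}

\begin{proof}
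We omit the superscript $\gamma$. Let $r$ be a common reduction of $p$
and $q$, and assume that the conclusion fails. Let $\Phi\subset N$ be
the set of pairs $(s,w)$ such that $w<\delta$, $s\le r$, and $s$ is a
reduction of some $q'\le q$ that forces $\dot u_\eta\ble w$.

If $(s,w)\in\Phi$, then every common extension of $s$ and $p$ forces
$w\in\dot x_\zeta$. For otherwise some $p'\le s,p$ forces
$w\notin\dot x_\zeta$. By proposition \ref{red}(2), $p'$ has a
reduction extending $s$. This is also a reduction of the condition $q'$
that witnesses $(s,w)\in\Phi$, contrary to our assumption.

We now verify two properties of $\Phi$.
\begin{itemize}
\item[(i)] If $(s_0,w_0),\dots,(s_n,w_n)\in\Phi$ and
$s\in P_\gamma\cap N$ extends $s_0,\dots,s_n$, then $s$ forces that the
meet of $w_0,\dots,w_n$ is non-zero.
\smallskip
\item[(ii)] If $\xi<\delta$ and $s\in P_\gamma\cap N$ extends $r$, then
there is $(s',w)\in\Phi$ such that $s'\le s$ and
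$s'\Vdash w\in\dot J_\xi$.
\end{itemize}

If (i) fails, then by elementarity some extension of $s$ in $N$ forces
the meet to be zero. As it extends $r$, it is compatible with $p$. But
a common extension of it and $p$ forces that all the $w_i$ belong to
the ultrafilter $\dot x_\zeta$, which is absurd.

To prove (ii), note that by the $\kappa$-cc there is $\rho<\kappa$ such
that $\dot J_\xi\subset\rho$ is forced. By elementarity we may take
$\rho<\delta$. As $s$ is compatible with $q$ and $\xi<\eta$, condition
(A) gives $q'\le s,q$ and $w<\rho$ such that $q'$ forces both
$w\in\dot J_\xi$ and $\dot u_\eta\ble w$. By proposition \ref{red}(2),
$q'$ has a reduction $s'\le s$. Extending it within $N$, we may assume
that $s'$ decides the statement $w\in\dot J_\xi$. Being compatible with
$q'$, it decides it positively. Clearly $(s',w)\in\Phi$.

Statements (i) and (ii) are first order over
$\langle N,\in,\Phi\rangle$, with parameters $P_\gamma$,
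$\dot S_\gamma$, $r$ and $\kappa$; they do not mention $p$, $q$,
$\zeta$ or $\eta$. So, by $(*)$ and since $P_\gamma\subset M$, there is
$\Phi'\subset P_\gamma\times\kappa$ that satisfies (i) and (ii) with
$P_\gamma$ in place of $P_\gamma\cap N$ and $\kappa$ in place of
$\delta$. Let $G\subset P_\gamma$ be generic with $r\in G$. The set
$$\{w:(s,w)\in\Phi'\text{ for some }s\in G\}$$
is centered by (i), and it meets every $J_\xi$ with $\xi<\kappa$ by
(ii) and genericity. This contradicts (B).
\end{proof}

\begin{proposition}\label{good}
Every $\beta\in N$ with $\beta\le\alpha$ is good.
\end{proposition}

\begin{proof}
We use induction on $\beta$. Let $(p,q)$ be a matched pair in $P_\beta$
and let $(\gamma,\zeta,\eta)$ be one of its tasks. Then $\gamma\in N$
and $0<\gamma<\beta$, so $\gamma$ is good. Apply propositions
\ref{red}(1), \ref{sep} and \ref{red}(3), in this order, to the matched
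pair $(p\res\gamma,q\res\gamma)$. We obtain a matched extension
$(p^*,q^*)$ of it in $P_\gamma$, and $w<\delta$, such that
$p^*\Vdash w\notin\dot x^\gamma_\zeta$ and
$q^*\Vdash\dot u^\gamma_\eta\ble w$. By \eqref{glue},
$(p^*\cup p,\,q^*\cup q)$ is a pair of conditions in $P_\beta$. It is
matched, because the coordinates from $\gamma$ on have not been
changed, and it solves our task.

A solved task remains solved in all extensions, and the union of a
decreasing sequence of fewer than $\mu$ matched pairs is a matched
pair. As $(p,q)$ has fewer than $\mu$ tasks, it has a matched extension
that solves them all. Repeat this $\omega$ times and take the union.
Every task of the resulting pair appeared at a finite stage and was
solved at the next one.
\end{proof}

\begin{proof}[\bf Proof of theorem \ref{force}]
Let $\alpha<\kappa^+$, assume that $P_\beta$ is $\kappa$-cc for all
$\beta<\alpha$, and let $D\subset P_\alpha$ be an antichain. Choose $N$
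as above with $D\in N$. By proposition \ref{good}, $\alpha$ is good. If
$q\in D$, then proposition \ref{amal} applied to $(q,q)$ shows that $q$
is compatible with a member of $D\cap N$, hence equal to it. So
$D\subset N$ and $|D|<\kappa$. By induction, every $P_\alpha$ with
$\alpha<\kappa^+$ is $\kappa$-cc. Any $\kappa$ conditions of $P$ lie in
one such $P_\alpha$, so $P$ is $\kappa$-cc too. We already know that it
is $\mu$-closed.

Let $G\subset P$ be generic and put $h=\bigcup G$. If
$\mu\le\nu<\kappa$, then by density every ordinal below $\nu$ equals
$h(0,\eta)$ for some $\eta\in[\nu,\nu+\mu)$. Thus $\kappa=\mu^+$ in
$V[G]$.

Let $S$ be a $\kappa$-system in $V[G]$. By the chain condition, its
code has a nice $P_\alpha$-name for some $\alpha<\kappa^+$, and this
name is $\tau_\beta$ for some $\beta>\alpha$. Condition (B) is downward
absolute, and the rest of definition \ref{sys} is absolute. So $S$ is a
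$\kappa$-system in $V[G\cap P_\beta]$, and it is the interpretation of
$\dot S_\beta$. For each $\eta<\kappa$, the conditions defined at
$(\beta,\eta)$ are dense, since we may always give this argument a
value below $\mu$ that has not been used yet. Hence
$\eta\mapsto h(\beta,\eta)$ maps $\kappa$ into $\mu$, and by (P2) its
fibers are free for $S$.
\end{proof}

To pass from calibers to density we need the theorem with which we
began. Here $p\,\pi\chi(Y)$ is the supremum of the $\pi$-characters of
the continuous Tychonov images of $Y$. For compact $Y$ we have
$p\,\pi\chi(Y)\le t(Y)\le s(Y)$, see \cite{JS1} and \cite{J}.
Shapirovskii's original version, with $t(Y)$, would also suffice.

\begin{qtheorem}[Juh\'asz and Szentmikl\'ossy \cite{JS1}]
Every Tychonov space $Y$ has a $\pi$-base of order at most
$p\,\pi\chi(Y)$.
\end{qtheorem}

\begin{proof}[\bf Proof of theorem \ref{main}]
Work in the extension given by theorem \ref{force}. No new sequences of
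length less than $\mu$ have been added, and in the ground model
$\mu^{<\mu}<\kappa$. So now $\mu^{<\mu}=\mu$. As $\kappa=\mu^+$, every
$\kappa$-system has a free set of size $\kappa$.

Let $X$ be a compactum with $s(X)\le\mu$, let $Z\subset X$, and let $Y$
be the closure of $Z$. By proposition \ref{top}, $\mu^+$ is a caliber
of both $X$ and $Y$. By the theorem just quoted, $Y$ has a $\pi$-base
of order at most $\mu$, and such a $\pi$-base must then have at most
$\mu$ members. Since $Z$ is dense in $Y$, it follows that $d(Z)\le\mu$.
Thus $hd(X)\le\mu$.

For the last assertion, note that a weakly compact cardinal remains
weakly compact in $L$, where GCH holds. Apply the first part over $L$
with $\mu=\omega_1$.
\end{proof}

We record what this gives for the question from \cite{JS2}, for Boolean
algebras, and for trees.

\begin{corollary}\label{cor}
The following hold in the model constructed above.
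\begin{enumerate}
\item Every compactum of density at least $\mu^+$ has a discrete
subspace of size $\mu^+$.
\smallskip
\item Every Boolean algebra without an ideal-independent subset of size
$\mu^+$ has a dense subset of size at most $\mu$.
\smallskip
\item Every $\mu^+$-Aronszajn tree is the union of $\mu$ antichains.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is immediate. In (2) the Stone space has spread at most $\mu$,
and we have just seen that it then has $\pi$-weight at most $\mu$.

For (3), observe that the tree is the union of $\mu$ sets of the form
$\{t_\eta:\eta<\kappa\}$, where $t_\eta$ is on level $\eta$. Given such
a set, let $A$ be the algebra generated by the cones
$\{t':t'\ge t\}$ of the tree. Let $J_\xi$ consist of the cones over the
nodes of level $\xi$, let $u_\eta$ be the cone over $t_\eta$, and let
$x_\eta$ be the ultrafilter determined by $t_\eta$. This is a
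$\kappa$-system, because a centered set meeting every $J_\xi$ would
give a cofinal branch. Its free sets are index sets of antichains.
\end{proof}

Part (3) recovers the result of Laver and Shelah. Some large cardinal
is necessary for theorem \ref{main}. Indeed, an $\omega_2$-Suslin tree
yields an ordered compactum of spread $\omega_1$ and density
$\omega_2$, and by \cite{SS}, if CH holds and there is no such tree
then $\omega_2$ is inaccessible in $L$.

We end by saying what has not been proved. Corollary \ref{cor} shows
that, granted the consistency of a weakly compact cardinal, a ZFC
example for the question of Juh\'asz and Szentmikl\'ossy cannot be
required to have density $\omega_2$, or $\omega_3$, or any other
prescribed $\omega_n$ with $n\ge2$. It does not exclude an example
whose density depends on the model. For instance, our model for
$\mu=\omega_1$ satisfies CH and so contains Kunen's space, while
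example \ref{ex} shows that MA with $\mathfrak c=\omega_2$, which
removes that space, creates another one a cardinal higher. Our method
also says nothing about singular spread, or about the higher analogue
of Szentmikl\'ossy's theorem \cite{Sz} that MA$_{\omega_1}$ excludes
compact S-spaces.

\begin{problem}
Is it consistent that $hd(X)=s(X)$ for every compactum $X$, or at least
for every compactum of spread at most $\omega_1$? Is it consistent that
$hL(X)=s(X)$ for every compactum $X$ of spread $\omega_1$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{B} J. E. Baumgartner, \emph{Applications of the proper forcing
axiom}, in: Handbook of Set-Theoretic Topology, North-Holland, 1984,
913--959.

\bibitem{BP} P. Borodulin-Nadzieja and G. Plebanek, \emph{Measures on
Suslinean spaces}, arXiv:1511.04979.

\bibitem{DJ} M. D\v{z}amonja and I. Juh\'asz, \emph{CH, a problem of
Rolewicz and bidiscrete systems}, arXiv:0910.3091.

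\bibitem{F} D. H. Fremlin, \emph{Consequences of Martin's Axiom},
Cambridge University Press, 1984.

\bibitem{GH} M. Golshani and Y. Hayut, \emph{The special Aronszajn tree
property}, arXiv:1610.01574.

\bibitem{J0} I. Juh\'asz, \emph{Martin's axiom solves Ponomarev's
problem}, Bull. Acad. Polon. Sci. 18 (1970), 71--74.

\bibitem{J} I. Juh\'asz, \emph{Cardinal Functions in Topology -- Ten
Years Later}, Math. Centre Tracts 123, Amsterdam, 1980.

\bibitem{JS1} I. Juh\'asz and Z. Szentmikl\'ossy, \emph{Projective
$\pi$-character bounds the order of a $\pi$-base}, arXiv:math/0703835.

\bibitem{JS2} I. Juh\'asz and Z. Szentmikl\'ossy, \emph{On
$d$-separability of powers and $C_p(X)$}, Topology Appl. 155 (2008),
277--281.

\bibitem{Ka} A. Kanamori, \emph{The Higher Infinite}, second edition,
Springer, 2003.

\bibitem{K} K. Kunen, \emph{A compact L-space under CH}, Topology Appl.
12 (1981), 283--287.

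\bibitem{LS} R. Laver and S. Shelah, \emph{The $\aleph_2$-Souslin
hypothesis}, Trans. Amer. Math. Soc. 264 (1981), 411--417.

\bibitem{S} S. Shelah, \emph{Colouring and non-productivity of
$\aleph_2$-c.c.}, Ann. Pure Appl. Logic 84 (1997), 153--174.

\bibitem{SS} S. Shelah and L. Stanley, \emph{S-forcing, I. A
``black-box'' theorem for morasses, with applications to super-Souslin
trees}, Israel J. Math. 43 (1982), 185--224.

\bibitem{Sz} Z. Szentmikl\'ossy, \emph{S-spaces and L-spaces under
Martin's axiom}, in: Topology, Vol. II, Colloq. Math. Soc. J\'anos
Bolyai 23, North-Holland, 1980, 1139--1145.

\end{thebibliography}

\end{document}
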